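\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{On the existence of doubling measures with prescribed regularity exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a complete pseudo-metric space and $0\le t\le s<\infty$, we give a necessary and sufficient condition for the existence of a measure under which dilating a ball by $k$ multiplies its mass by at least $ck^t$ and at most $Ck^s$. The theorem of Bylund and Gudayol follows, with constants of optimal order. We also construct a compact set whose lower dimension is attained by no fully supported measure, which answers a question of K\"aenm\"aki and Lehrb\"ack.
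\end{abstract}

\section{Introduction}

Let $(X,d)$ be a complete metric or pseudo-metric space, and let $0\le t\le s$. We ask when $X$ carries a measure $\mu$ such that, for all $x\in X$ and $0<r\le kr\le\diam X$,
\begin{equation}\label{upper}
\mu(B(x,kr))\le Ck^s\mu(B(x,r))
\end{equation}
and
\begin{equation}\label{lower}
\mu(B(x,kr))\ge C^{-1}k^t\mu(B(x,r)).
\end{equation}

In 1987 Volberg and Konyagin \cite{VK} obtained (\ref{upper}) on compact metric spaces for every $s$ strictly larger than the upper, or Assouad, dimension $\Upsilon(X)$. They also showed that $s=n$ is possible for compact subsets of $\R^n$, and that $s=\Upsilon(X)$ is not possible in general. Luukkainen and Saksman \cite{LS} removed the compactness assumption. Bylund and Gudayol \cite{BG} obtained (\ref{upper}) and (\ref{lower}) for a single measure whenever $s>\Upsilon(X)$ and $t$ is strictly smaller than the lower dimension $\Lambda(X)$.

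K\"aenm\"aki and Lehrb\"ack \cite{KL} weakened the hypotheses needed for (\ref{lower}) with $t<\Lambda(X)$, and found a large class of sets on which no measure attains $\Upsilon(X)$. They left open whether $\Lambda(X)$ can fail to be attained. For compact subsets of $\R$, Hare, Mendivil and Zuberman \cite{HMZ} showed that any $0<t<\Lambda(X)$ and $s>\Upsilon(X)$ are the exact lower and upper dimensions of one measure. Suomala \cite{Su} extended their result on the upper dimension to complete metric spaces. The closest result without a loss in the exponent that we know of is due to D\c{a}browski and Villa \cite[Theorem A.1]{DV}. Modifying a construction of Tolsa, they build a doubling Frostman measure with almost monotone densities on any compact lower content regular subset of $\R^n$. This gives (\ref{lower}) at the exponent of the content, but does not prescribe the exponent in (\ref{upper}).

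In this paper we decide the question for every pair $(t,s)$, including the endpoints. The hypotheses of \cite{BG} concern packings and covers by balls of equal radii. We show that the same hypotheses become necessary and sufficient once the radii are allowed to differ (Theorem \ref{main}). In particular, if (\ref{upper}) and (\ref{lower}) hold for two different doubling measures, then they hold for a single one.

The theorem also gives more in the range covered by \cite{BG}. When the exponent in the upper counting hypothesis is increased by $\eps$, the construction in \cite{BG} has a constant exponential in $1/\eps$. Ours is of order $1/\eps$, which is optimal. Section \ref{examples} contains the examples proving optimality, and answers the question of \cite{KL} and a question from the 1998 version of \cite{BG}.

The new step in the proof is Lemma \ref{weight}, which produces one bounded weight adapted to both exponents. Its one-sided forms are the recursion in the usual proof of Frostman's lemma and its counterpart for packings (compare \cite{Tr}). With this weight, the mass transfer of \cite{VK}, in the two-sided form of \cite{BG}, works at a fixed ratio of scales and loses nothing in the exponents. A different weighted form of the mass transfer was used by Murugan \cite{Mu} to study conformal dimension.

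\section{Definitions and statements of results}

Throughout, $d$ is a pseudo-metric in the sense of \cite{BG}: it is symmetric, vanishes exactly on the diagonal, and satisfies $d(x,z)\le C_d(d(x,y)+d(y,z))$. By a theorem of Mac\'{\i}as and Segovia (\cite{MS}; see also \cite[Proposition 14.5]{He}), there are a metric $\rho$ and constants $0<\alpha\le1\le\lambda$, depending only on $C_d$, such that
\begin{equation}\label{ms}
\lambda^{-1}d\le\rho^{1/\alpha}\le\lambda d .
\end{equation}
Topological notions and completeness refer to $\rho$. We assume that $X$ is complete and has at least two points, and we put $D=\diam X\in(0,\infty]$.

Radii are positive and finite, and $B(x,r)=\{y:d(x,y)<r\}$. A \emph{measure on $X$} is a Borel measure giving every ball positive and finite mass. For a ball that is not a Borel set we use outer measure. A set is \emph{$r$-separated} if its points are at mutual distances at least $r$. For $k\ge1$, let $N(x,r,k)$ be the supremum of the cardinalities of the $r$-separated subsets of $B(x,kr)$.

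\begin{definition}
We write $X\in\Upsilon_s$ if there is $C_s$ with $N(x,r,k)\le C_sk^s$ for all $x,r,k$. We write $X\in\Lambda_t$ if there is $C_t\in(0,1]$ with $N(x,r,k)\ge C_tk^t$ whenever $kr\le D$. The upper and lower dimensions of $X$ are
\[
\Upsilon(X)=\inf\{s:X\in\Upsilon_s\},\qquad \Lambda(X)=\sup\{t:X\in\Lambda_t\}.
\]
\end{definition}

\begin{definition}
A measure $\mu$ on $X$ belongs to $U_s$, respectively $L_t$, with constant $C$ if for all $x\in X$
\begin{align}
\mu(B(x,R))&\le C(R/r)^s\mu(B(x,r)), && 0<r\le R,\tag{$U_s$}\\
\mu(B(x,r))&\le C(r/R)^t\mu(B(x,R)), && 0<r\le R\le D.\tag{$L_t$}
\end{align}
It is \emph{doubling} if it belongs to some $U_s$. We put
\[
\dim_A\mu=\inf\{s:\mu\in U_s\},\qquad \dim_L\mu=\sup\{t:\mu\in L_t\}.
\]
\end{definition}

For compact $X$, restricting to radii at most $1$, as in \cite{BG}, affects only the constants. The result to be improved is the following.

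\begin{theorem}[Bylund--Gudayol]\label{bg}
If $X\in\Upsilon_s\cap\Lambda_t$ is compact and $0\le t\le s<\infty$, then $X$ carries a measure in $U_{s'}\cap L_{t'}$ whenever $s'>s$ and $t'<t$.
\end{theorem}

The published version of \cite{BG} extends this to complete spaces.

\subsection*{Packings and covers with unequal radii}

A \emph{packing} of $B(x,R)$ is a finite family of points $x_i\in B(x,R)$ and radii $r_i\le R$ such that $d(x_i,x_j)\ge\max(r_i,r_j)$ for $i\ne j$.

\begin{definition}
We write $X\in P_s$, with constant $K$, if every packing of every ball $B(x,R)$ satisfies
\begin{equation}
\sum_i r_i^s\le KR^s.\tag{$P_s$}
\end{equation}
We write $X\in H_t$, with constant $\kappa>0$, if for $R\le D$ every finite cover of a ball $B(x,R)$ by balls $B(x_i,r_i)$ satisfies
\begin{equation}
\sum_i r_i^t\ge\kappa R^t.\tag{$H_t$}
\end{equation}
\end{definition}

Condition $H_t$ is usually called lower content regularity. Note that $\kappa\le1\le K$, and that $H_0$ always holds with $\kappa=1$. For families of equal radii, $P_s$ reduces to $\Upsilon_s$, and $H_t$ reduces to $\Lambda_t$ up to the value of the constant.

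\subsection*{The main theorem}

\begin{theorem}\label{main}
Let $X$ be a complete pseudo-metric space and let $0\le t\le s<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ carries a measure in $U_s\cap L_t$.
\item[(ii)] $X$ carries a measure in $U_s$, and also a doubling measure in $L_t$.
\item[(iii)] $X\in P_s\cap H_t$.
\end{enumerate}
If (iii) holds with constants $K$ and $\kappa$, then (i) holds with both constants equal to $C_0^sK/\kappa$, where $C_0$ depends only on $C_d$. For a metric space one can take $C_0=3\cdot10^4$.
\end{theorem}

The first consequence contains Theorem \ref{bg}.

\begin{corollary}\label{quant}
Let $X\in\Upsilon_s\cap\Lambda_t$, $0\le t\le s<\infty$. There is $c=c(s,t,C_d,C_s,C_t)$ such that, for $0<\eps\le1$,
\begin{enumerate}
\item[(a)] $X$ carries a measure in $U_{s+\eps}$ with constant $c/\eps$;
\item[(b)] if $0<\eta\le t$, then $X$ carries a measure in $U_{s+\eps}\cap L_{t-\eta}$ with constants $\eps^{-1}e^{c/\eta}$.
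\end{enumerate}
\end{corollary}

Examples \ref{exupper} and \ref{exlower} show that neither $1/\eps$ nor $e^{c/\eta}$ can be improved, apart from the value of $c$, even for compact subsets of $\R$. The next statement was proved for $X=\R^n$ and $s=n$ in \cite{VK,LS}. It applies, for instance, to every complete Ahlfors $s$-regular space.

\begin{corollary}\label{hered}
If $X$ carries a measure in $U_s$, then so does every closed subset of $X$ with at least two points.
\end{corollary}

Finally, the simultaneous prescription of dimensions in \cite{HMZ} extends from subsets of the line to all complete spaces, and to the endpoints allowed by Theorem \ref{main}.

\begin{corollary}\label{exact}
If $0<t\le s<\infty$ and $X\in P_s\cap H_t$, then there is $\nu\in U_s\cap L_t$ with $\dim_L\nu=t$ and $\dim_A\nu=s$. This is the case, in particular, if $0<t<\Lambda(X)$ and $\Upsilon(X)<s<\infty$.
\end{corollary}

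\section{Proof of the theorem}

By (\ref{ms}), a ball of radius $r$ for one of $d$ and $\rho^{1/\alpha}$ lies between the concentric balls of radii $r/\lambda$ and $\lambda r$ for the other. Hence passing from one to the other preserves each of the conditions $\Upsilon_\gamma,\Lambda_\gamma,U_\gamma,L_\gamma,P_\gamma,H_\gamma$, at the cost of a factor $\lambda^{2\gamma}$ in the constant. (For $\Lambda_\gamma$ and $L_\gamma$ the new inequality is trivial when the ratio of the radii is at most $\lambda^2$.) Passing from $\rho^{1/\alpha}$ to $\rho$ only divides all exponents by $\alpha$. So we assume from now on that \emph{$d$ is a metric}. The general case of the theorem follows with $C_0=\lambda^6(3\cdot10^4)^{1/\alpha}$.

\subsection{The easy implications}

Clearly (i) implies (ii). Two standard volume arguments show that (ii) implies (iii).

\begin{proposition}\label{necP}
If $\mu\in U_s$ with constant $C$, then $X\in P_s$ with constant $6^sC$.
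\end{proposition}

\begin{proof}
For a packing of $B(x,R)$, the balls $B(x_i,r_i/2)$ are disjoint subsets of $B(x,2R)$, and
\[
\mu(B(x,2R))\le\mu(B(x_i,3R))\le C(6R/r_i)^s\mu(B(x_i,r_i/2)).
\]
Multiply by $r_i^s$ and sum over $i$.
\end{proof}

\begin{proposition}\label{necH}
If $\mu\in L_t$ is doubling, then $X\in H_t$.
\end{proposition}

\begin{proof}
Let the balls $B(x_i,r_i)$ cover $B(x,R)$, where $R\le D$. We may assume that they all meet $B(x,R)$ and that $r_i\le R$. Then $B(x_i,R)\subset B(x,3R)$, so
\[
\mu(B(x,R))\le\sum_i\mu(B(x_i,r_i))\le C\mu(B(x,3R))\sum_i(r_i/R)^t .
\]
Since $\mu$ is doubling, the last sum is bounded below.
\end{proof}

\subsection{The main lemma}

Assume (iii), and put
\[
\ell_m=10^{-m},\qquad a=10^{-s},\qquad b=10^{-t},\qquad Q=b/a\ge1 .
\]
If $X$ is bounded, we rescale so that $D=1$ and use the \emph{levels} $m\ge0$. Otherwise all integers are levels. In both cases $\ell_m\le D$.

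For each level $m$, let $S_m$ be an $\ell_m$-separated set that is maximal under inclusion. Every point of $X$ is at distance less than $\ell_m$ from some point of $S_m$. By $P_s$, each ball contains only finitely many points of $S_m$. Thus $S_m$ is at most countable and, by completeness, closed bounded subsets of $X$ are compact.

We regard the sets $S_m$ as disjoint, call their elements \emph{vertices}, and write $\ell(v)=\ell_m$ for $v\in S_m$. For $g\in S_{m+1}$ choose a nearest point $\E(g)\in S_m$, the \emph{parent} of $g$. This defines children, ancestors and descendants. A vertex counts as its own ancestor and descendant. Suppose that $x\in X$, $g\in S_n$ and $d(x,g)<\ell_n$. Then:
\begin{enumerate}
\item[(T1)] If $m\le n$, the ancestor of $g$ in $S_m$ is at distance less than $\frac{10}9\ell_m$ from $x$.
\item[(T2)] If $m<n$, $e\in S_m$ and $d(x,e)<\ell_m/3$, then $g$ descends from $e$.
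\end{enumerate}
Indeed, the distance in (T1) is less than $\ell_n+\ell_{n-1}+\dots+\ell_m$. In (T2), the ancestor of $g$ in $S_{m+1}$ is within $\ell_m/9+\ell_m/3<\ell_m/2$ of $e$, so its parent is $e$.

Taking $x=e$ in (T2), we see that every vertex has a child. The number of children is finite. Taking $x=g$, and using the separation of $S_m$ for vertices of the same level, we get
\begin{equation}\label{sep}
d(v,v')\ge\tfrac13\max(\ell(v),\ell(v'))
\end{equation}
whenever neither of $v,v'$ descends from the other.

In \cite{BG} the ratio of scales is chosen so large that the number of children of each vertex lies between the two required powers of that ratio. This is where the exponents are lost. The following lemma replaces that count with a weighted one.

\begin{lemma}\label{weight}
There is a function $w$ on the vertices such that, for all levels $m$, all $e\in S_m$ and all $x\in X$,
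\begin{enumerate}
\item[(a)] $\displaystyle a\sum_{\E(g)=e}w(g)\le w(e)\le b\sum_{\E(g)=e}w(g)$;
\item[(b)] $w(e)\ge6^{-t}\kappa$;
\item[(c)] $\displaystyle\sum_{v\in S_m\cap B(x,8\ell_m)}w(v)\le30^sK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a level $n$. Put $w_n=1$ on $S_n$, and define $w_n$ successively on the levels $n-1,n-2,\dots$ by letting
\[
w_n(e)=\text{the point of }[aW,bW]\text{ nearest to }1,\qquad W=\sum_{\E(g)=e}w_n(g).
\]
Then $w_n$ satisfies (a) on the levels $m<n$. Moreover $\min(1,bW)\le w_n(e)\le\max(1,aW)$, that is,
\begin{align}
w_n(e)\ell(e)^s&\le\max\Bigl(\ell(e)^s,\sum_{\E(g)=e}w_n(g)\ell(g)^s\Bigr),\label{recs}\\
w_n(e)\ell(e)^t&\ge\min\Bigl(\ell(e)^t,\sum_{\E(g)=e}w_n(g)\ell(g)^t\Bigr).\label{rect}
\end{align}

Define the \emph{cuts} of a vertex $e$ recursively: $\{e\}$ is a cut of $e$, and so is a union of cuts of the children of $e$, one for each child. A cut of $e$ is a finite set of descendants of $e$, none of which descends from another. Every descendant of $e$ of sufficiently large level descends from a member of the cut. By downward induction on the level, (\ref{recs}) and (\ref{rect}) give, for each $e\in S_m$ with $m\le n$, two cuts $\A^+(e)$ and $\A^-(e)$ of $e$ such that
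\begin{equation}\label{cuts}
w_n(e)\ell_m^s\le\sum_{v\in\A^+(e)}\ell(v)^s,\qquad
w_n(e)\ell_m^t\ge\sum_{v\in\A^-(e)}\ell(v)^t .
\end{equation}

Let $\A$ be the union of the cuts $\A^+(e)$ over $e\in S_m\cap B(x,8\ell_m)$. By (T1) and (\ref{sep}), the points $v\in\A$ with radii $\ell(v)/3$ form a packing of $B(x,10\ell_m)$. Hence $\sum_{v\in\A}\ell(v)^s\le30^sK\ell_m^s$, and (\ref{cuts}) gives (c) for $w_n$.

Next let $y\in B(e,\ell_m/3)$, and choose a vertex $g$ of very large level with $d(y,g)<\ell(g)$. By (T2), $g$ descends from $e$, hence from some $v\in\A^-(e)$. By (T1), $y\in B(v,2\ell(v))$. So the balls $B(v,2\ell(v))$, $v\in\A^-(e)$, cover $B(e,\ell_m/3)$, and
\[
\sum_{v\in\A^-(e)}(2\ell(v))^t\ge\kappa(\ell_m/3)^t .
\]
Together with (\ref{cuts}), this gives (b) for $w_n$.

All values of all the $w_n$ therefore lie in $[6^{-t}\kappa,30^sK]$. There are countably many vertices, so a subsequence converges at every vertex as $n\to\infty$. Each of (a), (b), (c) involves finitely many vertices and passes to the limit.
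\end{proof}

We now adapt the mass transfer of \cite{VK,BG} to the weight $w$. Call $e,e'\in S_m$ \emph{neighbours} if $d(e,e')\le10\ell_m$. Call $u:S_m\to(0,\infty)$ \emph{balanced} if $u(e)\le Qu(e')$ for all neighbours $e,e'$.

\begin{lemma}\label{transfer}
A balanced function $u$ on $S_m$ can be extended to $S_{m+1}$ so that:
\begin{enumerate}
\item[(a)] $u$ is balanced on $S_{m+1}$;
\item[(b)] $a\,u(\E(g))\le u(g)\le b\,u(\E(g))$ for $g\in S_{m+1}$;
\item[(c)] with $\mu_j=\sum_{v\in S_j}w(v)u(v)\delta_v$, we have for all $x$ and $r$
\begin{align*}
\mu_m(B(x,r))&\le\mu_{m+1}(B(x,r+2\ell_m)),\\
\mu_{m+1}(B(x,r))&\le\mu_m(B(x,r+2\ell_m)).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Call a function $f$ on $S_{m+1}$ \emph{admissible} if $a\,u(\E(g))\le f(g)\le b\,u(\E(g))$ for all $g$. We think of $w(g)f(g)$ as the mass at $g$. If $g,h\in S_{m+1}$ are neighbours or have a common neighbour, then $d(\E(g),\E(h))\le4\ell_m$, so their parents are neighbours. For such $g,h$ and any admissible $f$,
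\begin{equation}\label{twostep}
f(g)\le b\,u(\E(g))\le bQ\,u(\E(h))\le Q^2f(h).
\end{equation}

First divide the mass $w(e)u(e)$ of each $e\in S_m$ among its children in proportion to their weights. This gives the function
\[
f_0(g)=\frac{w(e)u(e)}{\sum_{\E(h)=e}w(h)},\qquad e=\E(g),
\]
which is admissible by Lemma \ref{weight}(a).

An ordered pair $(g,g')$ of neighbours is \emph{bad} for an admissible $f$ if $f(g)>Qf(g')$. To \emph{correct} it, move mass from $g$ to $g'$ until the new function $\tilde f$ satisfies $\tilde f(g)=Q\tilde f(g')$. This lowers the value at $g$ and raises the value at $g'$. The function $\tilde f$ is admissible, because
\begin{gather*}
\tilde f(g)\ge Qf(g')\ge Qa\,u(\E(g'))\ge a\,u(\E(g)),\\
\tilde f(g')\le Q^{-1}f(g)\le Q^{-1}b\,u(\E(g))\le b\,u(\E(g')).
\end{gather*}
A correction creates no new bad pair. Such a pair would have the form $(h,g)$ or $(g',h)$. But (\ref{twostep}), applied to $\tilde f$, gives $\tilde f(h)\le Q^2\tilde f(g')=Q\tilde f(g)$ in the first case and $\tilde f(g')=Q^{-1}\tilde f(g)\le Q\tilde f(h)$ in the second.

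List the pairs that are bad for $f_0$, and correct each in turn if it is still bad. Each vertex has finitely many neighbours, so its value changes finitely often. Let $u(g)$ be the final value at $g$. Then (a) and (b) hold.

By (\ref{twostep}), two pairs $(g,g')$ and $(g',h)$ cannot both be bad for $f_0$. So a vertex that receives mass in a correction never gives any away. Every portion of mass thus goes from a point of $S_m$ to a child, and then at most once to a neighbour of that child. It travels less than $\ell_m+10\ell_{m+1}=2\ell_m$, which proves (c).
\end{proof}

\subsection{Construction of the measure}

We first obtain a positive function $u$ on all the vertices that is balanced on every level and satisfies (b) and (c) of Lemma \ref{transfer} for every $m$. If $X$ is bounded, start from $u=1$ on $S_0$ and apply the lemma repeatedly.

If $X$ is unbounded, fix $o\in S_0$. For $p\ge0$, start from a constant on $S_{-p}$ to get a function $u_p$ on the levels $m\ge-p$, and multiply it by a constant so that $u_p(o)=1$. Given a vertex $v$, (T1) shows that the ancestors of $v$ and $o$ on some level $m$ are neighbours. By (a) and (b) of Lemma \ref{transfer}, the numbers $u_p(v)$ with $p\ge-m$ then lie in a compact subset of $(0,\infty)$. So a subsequence of $(u_p)$ converges at every vertex to a positive function $u$. Each of the required inequalities involves finitely many vertices, and therefore holds for $u$.

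Iterating Lemma \ref{transfer}(c), we get for $n\ge m$
\begin{equation}\label{move}
\begin{aligned}
\mu_m(B(x,r))&\le\mu_n(B(x,r+\tfrac{20}9\ell_m)),\\
\mu_n(B(x,r))&\le\mu_m(B(x,r+\tfrac{20}9\ell_m)).
\end{aligned}
\end{equation}
In particular the $\mu_n$, $n\ge0$, are uniformly bounded on each ball. Since closed balls are compact, a subsequence converges, against continuous functions of compact support, to a locally finite Borel measure $\mu$.

\medskip\noindent\textbf{Claim.}
\emph{If $e\in S_m$ and $d(x,e)<2\ell_m$, then}
\begin{equation}\label{claim}
6^{-t}\kappa\,u(e)\le\mu(B(x,5\ell_m))\le30^sKQ\,u(e).
\end{equation}

\begin{proof}
By (\ref{move}), the compact set $\{y:d(x,y)\le\frac92\ell_m\}$ has $\mu_n$-mass at least $w(e)u(e)$ for all $n\ge m$. The same is then true of its $\mu$-mass, and Lemma \ref{weight}(b) gives the left inequality.

Since $B(x,5\ell_m)$ is open, (\ref{move}) also gives $\mu(B(x,5\ell_m))\le\mu_m(B(x,8\ell_m))$. Every $v\in S_m\cap B(x,8\ell_m)$ is a neighbour of $e$, so $u(v)\le Qu(e)$. Lemma \ref{weight}(c) now gives the right inequality.
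\end{proof}

In particular every ball has positive mass. Fix $x\in X$ and levels $m\le n$. Choose $g\in S_n$ with $d(x,g)<\ell_n$, and let $e$ be its ancestor in $S_m$. By (T1), the claim applies to both $e$ and $g$. By Lemma \ref{transfer}(b),
\[
a^{n-m}u(e)\le u(g)\le b^{n-m}u(e).
\]
Put $M=300^sK/\kappa$. Since $6^t30^sQ\le300^s$, we conclude that
\begin{equation}\label{discrete}
M^{-1}10^{t(n-m)}\le\frac{\mu(B(x,5\ell_m))}{\mu(B(x,5\ell_n))}\le M\,10^{s(n-m)} .
\end{equation}

It remains to pass to arbitrary radii $r\le R$. For $U_s$ we may assume $R\le5$ when $X$ is bounded, because then $B(x,5)=X$. Choose levels with $\ell_m/2<R\le5\ell_m$ and $5\ell_n\le r<50\ell_n$. Then $m\le n$ and $10^{n-m}\le100R/r$, so (\ref{discrete}) gives $U_s$ with constant $100^sM$.

For $L_t$, let $R\le D$. If $R\le100r$, the inequality holds trivially with constant $100^t$. Otherwise choose levels with $5\ell_m\le R<50\ell_m$ and $\ell_n/2<r\le5\ell_n$. Then $10^{n-m}\ge R/(100r)>1$, so (\ref{discrete}) gives $L_t$ with constant $100^tM$.

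Both constants are at most $(3\cdot10^4)^sK/\kappa$. This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{quant}]
By Theorem \ref{main}, it is enough to prove $P_{s+\eps}$ with $K\le c/\eps$ and $H_{t-\eta}$ with $\kappa\ge e^{-c/\eta}$. For (a) we use $H_0$. The arguments are standard (compare \cite{KLV} for the second), and we give them in order to track the constants.

In a packing of $B(x,R)$, at most $C_s2^{(j+1)s}$ of the radii lie in $(2^{-j-1}R,2^{-j}R]$. Hence
\[
\sum_i(r_i/R)^{s+\eps}\le2^sC_s\sum_{j\ge0}2^{-j\eps}\le2^{s+1}C_s/\eps .
\]

Now put $\tau=t-\eta$, $A=\max(8,(8^t/C_t)^{1/\eta})$ and $q=\lceil A^\tau\rceil$. Let $R\le D$ and $R_j=RA^{-j}$. Since $C_t(A/8)^t\ge A^\tau$, every ball $B(y,R_j/2)$ contains $q$ points that are $4R_{j+1}$-separated. Starting with $x$ as generation $0$, give each point $y$ of generation $j$ such a set of $q$ successors. All later descendants of $y$ lie within $\frac47R_j$ of $y$. So the $q^J$ points of generation $J$ lie in $B(x,R)$, and two of them with different ancestors in generation $j$ are more than $2R_j$ apart.

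A ball of radius $r\in(R_{j+1},R_j]$, $j\le J$, therefore contains at most the proportion $q^{-j}\le(Ar/R)^\tau$ of these points. The bound $(Ar/R)^\tau$ is trivial for $r>R$. Given a finite cover of $B(x,R)$, take $J$ large to get $\sum_i(Ar_i/R)^\tau\ge1$. Thus $H_\tau$ holds with $\kappa=A^{-\tau}\ge e^{-c/\eta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hered}]
By Proposition \ref{necP}, $X\in P_s$. This condition passes to subsets, so Theorem \ref{main} applies with $t=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Take $\mu\in U_s\cap L_t$ and fix $o\in X$. Since $t>0$, we have $\mu(\{o\})=0$. Choose $\phi>0$ so that $\log\phi(r)$ is a continuous piecewise linear function of $\log r$ with slopes $s$ and $t$, each occurring on arbitrarily long intervals as $r\to0$. Then
\begin{equation}\label{gauge}
(R/r)^t\le\phi(R)/\phi(r)\le(R/r)^s,\qquad r\le R .
\end{equation}
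Put $\psi(r)=\phi(r)/\mu(B(o,r))$ and $d\nu(y)=\psi(d(o,y))\,d\mu(y)$. We write $\approx$ for comparability with constants independent of points and radii. By doubling, $\psi(r)\approx\psi(r')$ when $r\approx r'$.

By $L_t$ there is $q>1$ such that $B(o,r)\setminus B(o,r/q)$ carries at least half of the $\mu$-mass of $B(o,r)$ for all $r\le D$. The $\nu$-mass of this annulus is then $\approx\phi(r)$. Summing over the radii $r/q^j$ and using (\ref{gauge}), we get $\nu(B(o,r))\approx\phi(r)$ for $r\le D$. If $D<\infty$, this remains true for $r\le6D$, because $\psi(D)\mu(X)\approx\phi(D)$.

Let $x\in X$ and $h=d(x,o)$. We claim that
\[
\nu(B(x,r))\approx
\begin{cases}
\psi(h)\,\mu(B(x,r)),& r\le h/2,\\
\phi(r),& h/2\le r\le2D.
\end{cases}
\]
The first line holds because $d(o,y)\approx h$ on the ball. By doubling, it gives $\nu(B(x,h/2))\approx\phi(h)$ when $h>0$. In the second line, the upper bound follows from $B(x,r)\subset B(o,3r)$. The lower bound follows because $B(x,r)$ contains $B(x,h/2)$ if $r\le2h$, and contains $B(o,r/2)$ if $r>2h$.

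The inequalities $U_s$ and $L_t$ thus hold for $\nu$ in each of the two ranges of radii. Combining them at $r=h/2$ gives $\nu\in U_s\cap L_t$. By the choice of $\phi$, the balls centred at $o$ show that neither exponent can be improved. The last assertion of the corollary follows from the proof of Corollary \ref{quant}.
\end{proof}

\section{Examples}\label{examples}

All sets in this section are compact subsets of $\R$ with the usual metric.

\begin{example}
Let $F=F_1\cup F_2$, where $F_1\subset[0,1]$ and $F_2\subset[1,2]$ are the symmetric Cantor sets with ratios $1/3$ and $1/9$. Put $s=\log2/\log3$ and $t=\log2/\log9$. The last section of the 1998 version of \cite{BG} asks whether $F$ carries a measure in $U_s\cap L_t$.

It does, as does any finite union of compact sets that each have at least two points and carry such a measure. Indeed, a packing of a ball of radius $R$ in the union splits into packings of balls of radius $2R$ in the pieces, which gives $P_s$. For $H_t$, restrict a cover of $B(x,R)$ to a piece containing $x$, move the centres into that piece, and double the radii. Then apply $H_t$ in the piece, replacing $R$ by the diameter of the piece if that is smaller. Theorem \ref{main} now gives the measure.
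\end{example}

\begin{example}\label{exupper}
We show that the order $1/\eps$ in Corollary \ref{quant} is optimal, using a set of the kind considered in \cite[Theorem 4]{VK} and \cite{KL}. Let $X$ be the middle third Cantor set together with the midpoints of all its construction intervals, and let $s=\log2/\log3$. There are $2^j$ midpoints of generation $j\ge0$, each at distance at least $3^{-j}/6$ from the rest of $X$.

To see that $X\in\Upsilon_s$, let $r\le R\le1$ and $3^{-n}<r\le3^{1-n}$. An $r$-separated subset of $B(x,R)$ has at most one point in each construction interval of generation $n$. Its other points are midpoints of generations $j<n$. Those with $3^{-j}>R$ are $R/6$-separated, so their number is bounded. If $3^{-j}\le R$, the ball meets $O((3^jR)^s)$ intervals of generation $j$. Summing over $j\le n$ gives $O((R/r)^s)$ points in all.

On the other hand, any finite set of midpoints, with the radii $3^{-j}/6$, is a packing of $B(1/2,1)$, and
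\[
\sum_{j\ge0}2^j(3^{-j}/6)^{s+\eps}=\frac{6^{-s-\eps}}{1-3^{-\eps}} .
\]
By Proposition \ref{necP}, for $0<\eps\le1$ every measure in $U_{s+\eps}$ has constant at least $c/\eps$, where $c>0$ is absolute.
\end{example}

\begin{example}\label{exlower}
We construct $X\subset[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] $X\in\Lambda_{1/2}$ and $\Lambda(X)=1/2$.
\item[(b)] $\dim_L\mu<1/2$ for every measure $\mu$ on $X$, doubling or not.
\item[(c)] There is $c>0$ such that, for small $\eta>0$, every measure in $L_{1/2-\eta}$ has constant at least $e^{c/\eta}$.
\end{enumerate}
Properties (a) and (b) answer the question in the introduction of \cite{KL}, and (c) shows that the factor $e^{c/\eta}$ in Corollary \ref{quant} is needed.

For each $n\ge1$, declare $I_n=[3\cdot4^{-n},4^{1-n}]$ to be an \emph{$n$-cell}. An $n$-cell $I$ is processed as follows. Perform $n$ times the operation of keeping only the first and last quarters of each interval. This leaves $2^n$ closed intervals of length $4^{-n}|I|$. The leftmost one, $J(I)$, is kept whole from then on. Of each of the others keep only the first quarter, declare it an $n$-cell, and process it in the same way. Let $X_n$ be the compact set that remains of $I_n$, and put
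\[
X=\{0\}\cup\bigcup_{n\ge1}X_n .
\]

Consider the tree of $4$-adic intervals formed by the intervals $[0,4^{-j}]$, $j\ge0$, the intervals arising in the construction, and all $4$-adic subintervals of the intervals $J(I)$. Call those of the last kind \emph{solid}. The left endpoint of every interval of the tree lies in $X$, and each level of the tree covers $X$.

We claim that every interval $T$ of the tree has at least $2^{k-5}$ descendants $k$ levels further down. Suppose first that $T\subset I_n$. Inside $I_n$, intervals with only one child occur on just one level in every $n+1$. So for $k\le4(n+1)$ there are at least $2^{k-4}$ descendants. Also, $T$ has a solid descendant $2(n+1)$ levels down. So for $k>4(n+1)$ there are at least $4^{k-2(n+1)}\ge2^k$ descendants. The remaining intervals $[0,4^{-j}]$ have the child $I_{j+1}$, and the claim follows.

A ball $B(x,R)$ with $R\le1$ contains $T\cap X$ for some $T$ in the tree with $|T|\ge R/4$. The left endpoints of the descendants of $T$ that are $k$ levels down are $4^{-k}|T|$-separated. Hence $X\in\Lambda_{1/2}$.

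Now let $\mu$ be a measure on $X$. Each cell $I$ is at distance at least $2|I|$ from $X\setminus I$. Thus $B(x,2|I|)=I\cap X$ for $x\in I\cap X$, and $2|I|\le1/2\le D$. If $\mu\in L_{1/4}$ with constant $C$, then taking $x\in J(I)$ gives
\begin{equation}\label{solid}
\mu(J(I))\le C4^{-n/4}\mu(I)\qquad\text{for every $n$-cell }I .
\end{equation}
Suppose that $C4^{-n/4}\le1/4$. By (\ref{solid}), every $n$-cell $I$ contains an $n$-cell $I'$ with
\[
|I'|=4^{-(n+1)}|I|,\qquad \mu(I')\ge\tfrac34\,2^{-n}\mu(I)=\tfrac32\,4^{-(n+1)/2}\mu(I).
\]
Iterate this, and consider balls centred at the common point of the resulting cells. We find that $\mu\in L_\tau$ is possible only if $\frac32\,4^{-(n+1)/2}\le4^{-(n+1)\tau}$. We have proved that, for $\mu\in L_{1/4}$ with constant $C$,
\begin{equation}\label{gap}
C\le4^{n/4-1}\quad\Longrightarrow\quad\dim_L\mu\le\frac12-\frac{\log_4(3/2)}{n+1}.
\end{equation}

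If $\mu\notin L_{1/4}$, then $\dim_L\mu\le1/4$. Otherwise (\ref{gap}) applies for large $n$. This proves (b). It also completes (a), since $\Lambda(X)>1/2$ would give a measure in $L_{1/2}$ by Corollary \ref{quant}.

Finally, let $\eta\le1/4$ and let $\mu\in L_{1/2-\eta}$ with constant $C$. Then $\mu\in L_{1/4}$ with the same constant. By (\ref{gap}), $C>4^{n/4-1}$ for every $n\ge1$ with $(n+1)\eta<\log_4(3/2)$. This proves (c).
\end{example}

\end{document}
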